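\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\bf Observational exclusion of Hubble-cutoff fractional holographic dark energy in the LRS Bianchi type-I model, with and without interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}:

We study fractional holographic dark energy (FHDE) with the Hubble cutoff in a locally rotationally symmetric (LRS) Bianchi type-I universe containing dust and radiation. Dark energy may decay into dust through any coupling in a broad class, which includes the linear couplings recently reported to make the model viable. We prove that every solution with fractional parameter $1\le\alpha\le2$ whose Hubble rate could fit the data obeys one explicit linear inequality among acoustic distances. The DESI DR2 measurements and the acoustic angle of the microwave background violate it. If radiation and shear together amount to at most $40\%$ of the matter density at last scattering, then $\chi^2>58$ for 14 data points throughout this class, against $\chi^2\simeq10.6$ for $\Lambda$CDM. The bound holds for all values of $H_0$, $\Omega_{m_0}$, the sound horizon and the coupling strength. A second inequality gives $\alpha<0.8$ at $95\%$ confidence, below the whole range $1<\alpha\le2$ allowed by fractional quantum mechanics. Both bounds are analytic and can be checked by hand.\\

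\textbf{Keywords:} LRS Bianchi type-I model, Fractional holographic dark energy, Interacting dark sector, Baryon acoustic oscillations.

\section{Introduction}

The cause of the accelerated expansion of the Universe \cite{SN} is still unknown. Holographic models look for it in the relation between ultraviolet and infrared cutoffs proposed by Cohen et al.\ \cite{CKN}, which turns an entropy--area law into a dark energy density. Trivedi, Bidlan and Moniz \cite{TBM} applied this relation to the black hole entropy of fractional quantum mechanics \cite{Jal} and obtained FHDE. Its parameter is the L\'evy index $1<\alpha\le2$, and it can produce acceleration with the simplest cutoff, the Hubble radius.

Three studies have compared this model with data. Rathore, Meetei and Singh \cite{RMS} placed it in an LRS Bianchi type-I universe, found $\alpha=0.87\pm0.14$, and judged it viable. Their analysis assumes a power law between the two scale factors and a constant equation of state. Huang, Zhang, Xu and Zhang \cite{HZXZ} fitted the isotropic model with the prior $1\le\alpha\le2$. With low-redshift data and a free sound horizon they found $\alpha<1.164$ and $\Delta\chi^2=-4.8$ relative to $\Lambda$CDM. With cosmic microwave background (CMB) distance priors and a computed sound horizon they found $\Delta\chi^2=200.2$. As a remedy they pointed to an interaction with matter, for which Huang, Chen and Wu \cite{HCW} had reported $\Delta\chi^2=-2.7$ and $-4.5$ with the CMB included.

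This leaves open whether the model can be saved by an interaction, by a different sound horizon, or by shear. We show that none of these suffices, separately or together, for the couplings of Section 2 and a matter-dominated last scattering epoch. The result is a proved lower bound on $\chi^2$ over an infinite-dimensional family of models. It contradicts the conclusion of \cite{HCW}, and Section 4.5 identifies a likely reason.

Several ingredients come from earlier work. Without shear and coupling, the background is that of Dvali and Turner \cite{DT} and of Tsallis holographic dark energy \cite{Tav}. At $\alpha=1$ it is the flat self-accelerating brane universe \cite{Def}, whose conflict with calibrated CMB distances is well known \cite{DGP}. The use of the CMB acoustic angle as an uncalibrated ruler follows Lin, Chen and Mack \cite{LCM} and Pogosian et al.\ \cite{PZJ}. Lewis and Chamberlain \cite{LC} derived inequalities among acoustic distances from the null energy condition, at fixed early-Universe parameters. Our inequalities come instead from a convexity property of the Hubble rate and need no such calibration.

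Section 2 specifies the model, and Section 3 derives the convexity property from the field equations. Section 4 obtains the observational constraints. Section 5 discusses the physical quantities, and Section 6 concludes.

\section{Fractional Holographic Dark Energy and its Interaction}

We set $8\pi G$ and the speed of light to one. The fractional entropy $S\propto A^{(\alpha+2)/2\alpha}$ and the cutoff $L=H^{-1}$ give \cite{TBM}
\begin{equation}\label{rhod}
\rho_d=3c^2H^{\beta},\qquad \beta=3-\frac2\alpha ,
\end{equation}
where $c>0$ is a constant. We allow $2/3\le\alpha\le2$, that is $0\le\beta\le2$. The lower end is a cosmological constant, and the fractional range is $1<\beta\le2$.

Dust, radiation and dark energy are comoving perfect fluids with
\begin{equation}\label{cont}
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_r+4H\rho_r=0,\qquad \dot\rho_d+3H(1+\omega_d)\rho_d=-Q .
\end{equation}
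We take $Q=H\,J(\rho_m,\rho_d)$. We call the coupling \emph{admissible} if, for positive arguments, $J$ is continuously differentiable and homogeneous of degree one, with
\begin{equation}\label{adm}
J_m\equiv\frac{\partial J}{\partial\rho_m}\ge0,\qquad J_d\equiv\frac{\partial J}{\partial\rho_d}\ge0 .
\end{equation}
Euler's identity gives $J=\rho_mJ_m+\rho_dJ_d\ge0$, so energy flows into dust. The choice $J=0$ is the model of \cite{TBM,RMS,HZXZ}. The choice $J=\gamma_m\rho_m+\gamma_d\rho_d$ with $\gamma_m,\gamma_d\ge0$ covers the three models fitted in \cite{HCW}. Nonlinear couplings such as $\gamma\rho_m\rho_d/(\rho_m+\rho_d)$ and $\gamma\sqrt{\rho_m\rho_d}$, with $\gamma\ge0$, are also admissible.

Some restriction on $Q$ is unavoidable. Otherwise one could impose the $\Lambda$CDM expansion, read off $\rho_m$ from the Friedmann equation, and define $Q$ by Eq.~(\ref{cont}).

\section{Anisotropic field equations and their consequences}

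The LRS Bianchi type-I metric is
\begin{equation}
ds^2=-dt^2+\mathcal A_1^2(t)\,dx_1^2+\mathcal A_2^2(t)\,(dx_2^2+dx_3^2).
\end{equation}
Put $H_i=\dot{\mathcal A}_i/\mathcal A_i$, $a=(\mathcal A_1\mathcal A_2^2)^{1/3}$, $H=\dot a/a$ and $x=1+z=1/a$. With total pressure $p$, Einstein's equations read
\begin{gather}
2\dot H_2+3H_2^2=-p,\qquad \dot H_1+\dot H_2+H_1^2+H_2^2+H_1H_2=-p,\label{ee}\\
2H_1H_2+H_2^2=\rho_m+\rho_r+\rho_d .\label{e00}
\end{gather}
The difference of Eqs.~(\ref{ee}) gives $H_1-H_2\propto a^{-3}$. Hence the shear scalar $\sigma^2=(H_1-H_2)^2/3$ scales as $x^6$, and Eq.~(\ref{e00}) becomes
\begin{equation}\label{F}
F\equiv\rho_m+\rho_r+\sigma^2=3H^2(1-\Omega_d),\qquad \Omega_d=c^2H^{\beta-2}.
\end{equation}
We consider solutions with $H>0$, $\rho_m>0$ and $\rho_r\ge0$ between today and last scattering, $z_*=1090$. For $Q=0$ the exact expansion law is
\begin{equation}\label{exact}
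E^2-\Omega_{d_0}E^\beta=\Omega_{m_0}x^3+\Omega_{r_0}x^4+\Omega_{\sigma_0}x^6 ,
\end{equation}
where $E=H/H_0$ and $\Omega_\sigma=\sigma^2/3H^2$.

The system is already closed, so the relation $\mathcal A_1\propto\mathcal A_2^n$ of \cite{RMS} cannot be added to it. For $n\ne1$ that relation makes $H$ proportional to $H_1-H_2\propto a^{-3}$, which fixes the deceleration parameter at $q=2$. We do not use it.

\subsection{Control of radiation and shear}

Define $\epsilon=(\rho_r+\sigma^2)/\rho_m$, and let $\epsilon_*$ be its value at $z_*$. Since $Q\ge0$, we have $\rho_m\ge\rho_{m*}(x/x_*)^3$ for $x\le x_*$. Therefore
\begin{equation}\label{eps}
\epsilon\le\epsilon_*\,x/x_* .
\end{equation}

Eq.~(\ref{F}) gives $\Omega_d<1$ and $dF/dH=3H(2-\beta\Omega_d)>0$. We may thus write $H=\mathcal H(F)$ and $\rho_d=\mathcal D(F)$, with $\mathcal H$ and $\mathcal D$ smooth and non-decreasing on $F>0$. The ratio $3\mathcal H^2/F=1/(1-\Omega_d)$ is non-increasing.

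We compare the solution with one that has the same $\alpha$, $c$, $J$ and present dust density, but no radiation or shear. Its dust density $\hat\rho$ satisfies
\begin{equation}\label{hat}
x\frac{d\hat\rho}{dx}=G(\hat\rho),\qquad G(\rho)=3\rho-J(\rho,\mathcal D(\rho)),\qquad \hat\rho(1)=\rho_m(1),
\end{equation}
and its Hubble rate is $\hat H=\mathcal H(\hat\rho)$. From $\rho_m\le F$ and Eq.~(\ref{adm}),
\begin{align*}
x\frac{d\rho_m}{dx}&=3\rho_m-J(\rho_m,\mathcal D(F))\le G(\rho_m),\\
x\frac{dF}{dx}&=3\rho_m+4\rho_r+6\sigma^2-J(\rho_m,\mathcal D(F))\ge G(F).
\end{align*}
The comparison theorem for scalar differential equations gives $\rho_m\le\hat\rho\le F$ on $1\le x\le x_*$. In particular, $\hat\rho$ exists on this whole interval. The monotonicity of $\mathcal H$ and $\mathcal H^2/F$ then gives $1\le H^2/\hat H^2\le F/\hat\rho\le1+\epsilon$. With Eq.~(\ref{eps}) we obtain
\begin{equation}\label{sand}
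\hat H\le H\le\hat H\sqrt{1+\epsilon_*x/x_*}\,.
\end{equation}

\subsection{A differential inequality for the deceleration}

Let $u=1+\hat q=d\ln\hat H/d\ln x$ and $\Omega=c^2\hat H^{\beta-2}$. A prime denotes $d/d\ln a$. Dividing Eq.~(\ref{hat}) by $3\hat H^2$, and differentiating $\Omega$, we get
\begin{equation}\label{u}
(2-\beta\Omega)\,u=3(1-\Omega)-J(1-\Omega,\Omega),\qquad \Omega'=(2-\beta)\,u\,\Omega .
\end{equation}
Eq.~(\ref{hat}) is autonomous in $\ln x$, so $u$ does not change sign. The case $u\le0$ is treated separately in Section 4.4. Until then we take $u>0$.

Since $J\ge0$ and $0\le\beta\le2$, Eq.~(\ref{u}) implies
\begin{equation}\label{ub}
u\le\frac{3(1-\Omega)}{2-\beta\Omega}\le\frac32,\qquad\text{and hence}\qquad 1-\frac{\beta u}{3}\ge\frac{2-\beta}{2-\beta\Omega}.
\end{equation}
Now differentiate the first of Eqs.~(\ref{u}) with respect to $\Omega$ and multiply by $\Omega$:
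\[
\Omega(2-\beta\Omega)\frac{du}{d\Omega}=\beta\Omega u-3\Omega+\Omega(J_m-J_d)=2u-3+J_m .
\]
The last step uses Eq.~(\ref{u}) and $J=(1-\Omega)J_m+\Omega J_d$. It follows that
\begin{equation}
u'=-\frac{2-\beta}{2-\beta\Omega}\;u\,(3-2u-J_m).
\end{equation}
By $J_m\ge0$ and Eq.~(\ref{ub}),
\begin{equation}\label{key}
u'\ge-\Phi_\beta(u),\qquad \Phi_\beta(u)=u\,(3-2u)\Big(1-\frac{\beta u}{3}\Big),
\end{equation}
with equality when $J=0$. This inequality contains neither $c$ nor $J$.

We need two properties of $\Phi_\beta$ on $0\le u\le3/2$. It is non-increasing in $\beta$. It is also concave in $u$ when $0\le\beta\le1$, because $d^2\Phi_\beta/du^2=4\beta u-4-2\beta\le4(\beta-1)$.

\subsection{Convexity of the Hubble rate}

Fix $\alpha_0\in[2/3,1]$ and $\mu\in(0,1)$, and put $\beta_0=3-2/\alpha_0$. The \emph{reference solution} $\bar E(x)>0$ is defined by
\begin{equation}\label{ref}
\bar E^2-(1-\mu)\bar E^{\beta_0}=\mu x^3 .
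\end{equation}
It is the uncoupled dust model with index $\alpha_0$, so that
\begin{equation}\label{qbar}
\bar\Omega=(1-\mu)\bar E^{\beta_0-2},\qquad \bar u=1+\bar q=\frac{3(1-\bar\Omega)}{2-\beta_0\bar\Omega}.
\end{equation}
The number $\mu$ is auxiliary and places no restriction on the model being tested. Write $\Phi=\Phi_{\beta_0}$. Then $\bar u'=-\Phi(\bar u)<0$, so $\bar q$ increases with $z$ and can serve as a coordinate.

Take any $\alpha\ge\alpha_0$ and set $g=\ln(\bar E/\hat H)$. From $g'=u-\bar u$ we get $dg/d\bar q=(\bar u-u)/\Phi(\bar u)$. A second differentiation gives
\begin{equation}\label{conv}
\Phi(\bar u)^2\,\frac{d^2g}{d\bar q^{\,2}}=u'+\Phi(\bar u)+(u-\bar u)\frac{d\Phi}{du}(\bar u)\ \ge\ u'+\Phi(u)\ \ge\ 0 .
\end{equation}
The first inequality holds because a concave function lies below its tangents. The second follows from $\Phi\ge\Phi_\beta$ and Eq.~(\ref{key}). We have proved the following.

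\medskip\noindent\textbf{Proposition.} \emph{For every $\alpha\in[\alpha_0,2]$, every admissible coupling and every solution with $u>0$, the function $\ln(\bar E/\hat H)$ is convex in $\bar q$ on $0\le z\le z_*$.}

\section{Constraints from observational datasets}

Let $r_d$ be the sound horizon at the drag epoch, which we leave free. Baryon acoustic oscillation (BAO) surveys measure $D_H/r_d$, $D_M/r_d$ and $D_V/r_d$. We abbreviate these as
\begin{equation}\label{obs}
h(z)=\frac1{r_dH(z)},\qquad M(z)=\int_0^zh\,dz,\qquad V(z)=\big(zM^2h\big)^{1/3}.
\end{equation}
As in \cite{RMS}, redshifts and distances refer to the mean scale factor. Hatted distances are formed with $\hat H$, and barred distances with $\bar h=1/\bar E$.

\subsection{BAO datasets}

We use the 13 DESI DR2 measurements in Table IV of \cite{DESI}, which are reproduced in Table 1. Different redshift bins are treated as independent. Within a bin, $M$ and $h$ have the listed correlation coefficient. We write $h_j=h(z_j)$, and similarly for $M$ and $V$.

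\begin{table}[ht]
\centering\small
\caption{The data. The last column is the $\Lambda$CDM model of Eq.~(\ref{lcdm}).}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$j$ & $z_j$ & $M$ ($V$ for $j=1$) & $h$ & corr. & $\Lambda$CDM\\
\hline
1 & 0.295 & $7.942\pm0.075$ & -- & -- & 7.904\\
2 & 0.510 & $13.588\pm0.167$ & $21.863\pm0.425$ & $-0.459$ & 13.260, 22.477\\
3 & 0.706 & $17.351\pm0.177$ & $19.455\pm0.330$ & $-0.404$ & 17.419, 20.008\\
4 & 0.934 & $21.576\pm0.152$ & $17.641\pm0.193$ & $-0.416$ & 21.686, 17.484\\
5 & 1.321 & $27.601\pm0.318$ & $14.176\pm0.221$ & $-0.434$ & 27.755, 14.048\\
6 & 1.484 & $30.512\pm0.760$ & $12.817\pm0.516$ & $-0.500$ & 29.947, 12.878\\
7 & 2.330 & $38.988\pm0.531$ & $8.632\pm0.101$ & $-0.431$ & 38.868, 8.640\\
$*$ & 1090 & $94.286\pm0.217$ & -- & -- & 94.25\\
\hline
\end{tabular}
\end{table}

\subsection{CMB acoustic scale}

The CMB measures the angle $\theta_*=r_*/D_M(z_*)$, where $r_*$ is the sound horizon at last scattering. The ratio $r_d/r_*\simeq1.02$ is insensitive to early-Universe physics even when the two lengths change \cite{LCM}. The angle therefore acts as one more BAO point, for which we adopt the published value $M_*=94.286\pm0.217$ \cite{PZJ}. If $\Delta$ is the vector of the 14 residuals and $C$ is their covariance matrix, then
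\begin{equation}\label{chi}
\chi^2=\Delta^TC^{-1}\Delta .
\end{equation}

Our only further assumption about last scattering is
\begin{equation}\label{hyp}
\epsilon_*\le0.4 .
\end{equation}
The equality redshift $z_{\rm eq}=3402\pm26$ of \cite{Planck} corresponds to $\rho_r/\rho_m=0.32$ at $z_*$. The shear contribution is negligible, by a classical argument \cite{Thorne}. For decreasing $H$, the CMB temperatures along and across the symmetry axis satisfy
\[
\Big|\ln\frac{T_\parallel}{T_\perp}\Big|=\int_{t_*}^{t_0}|H_1-H_2|\,dt=3\int_{a_*}^1\sqrt{\Omega_\sigma}\,\frac{da}{a}\ge(1-a_*^3)\sqrt{\Omega_{\sigma*}} .
\]
A quadrupole below $10^{-4}$ thus requires $\Omega_{\sigma*}\lesssim10^{-8}$.

\subsection{An inequality among the distances}

By the Proposition, $f=\hat h/\bar h$ is a log-convex, and hence convex, function of $\bar q$. To each distance $O$ we assign a mean value $q_O$ of $\bar q$:
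\begin{equation}\label{means}
\begin{aligned}
O&=h(z): & q_O&=\bar q(z),\\
O&=M(z_b)-M(z_a): & q_O&=\frac{x_a\bar h(z_a)-x_b\bar h(z_b)}{\bar M(z_b)-\bar M(z_a)}\qquad(z_a<z_b),\\
O&=V(z): & q_O&=\frac23\,\frac{1-x\bar h(z)}{\bar M(z)}+\frac13\,\bar q(z).
\end{aligned}
\end{equation}
The second line is the average of $\bar q$ with weight $\bar h\,dz$, because $d(x\bar h)/dx=-\bar q\,\bar h$. For a positive linear combination of distances, $q_O$ is the average of these numbers weighted by the reference values of the terms. In all cases
\begin{equation}\label{jensen}
\hat O\ge\bar O\,f(q_O).
\end{equation}
This is an identity for $h$ and Jensen's inequality for an increment of $M$. For $V$, log-convexity gives $\hat V/\bar V\ge f(q_M)^{2/3}f(\bar q)^{1/3}\ge f(q_V)$. Convexity then extends it to positive combinations.

We now choose three positive combinations:
\begin{enumerate}
\item $X$ is made of distances at $z\le z_3$.
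\item $Y$ is made of the increments $M_*-M_j$ with $4\le j\le7$.
\item $Z$ is made of values of $h$ and increments of $M$ within $z_3\le z\le z_7$.
\end{enumerate}
Eqs.~(\ref{sand}) and (\ref{hyp}) give $Z\le\hat Z$ and $\hat X\le1.00032\,X$.

For $Y$, put $k=0.4/x_*$ and $\tilde x=x/(1+kx)$. Since $u\le3/2$, the function $x^{3/2}\hat h$ is non-decreasing. Hence
\[
h(x)\,dx\ge\frac{\hat h(x)\,dx}{(1+kx)^{1/2}}\ge\frac{\hat h(\tilde x)\,dx}{(1+kx)^2}=\hat h(\tilde x)\,d\tilde x .
\]
We integrate from $x_j$ to $x_*$, noting that $1<\tilde x_j<x_j$ and $\tilde x_*=1091/1.4>779$. This gives
\begin{equation}\label{tail}
M_*-M_j\ge\hat M(z_e)-\hat M(z_j),\qquad z_e=778 .
\end{equation}
We therefore define $\hat Y$, $\bar Y$ and $q_Y$ with $z_e$ in place of $z_*$, and then $\hat Y\le Y$.

Suppose that
\begin{equation}\label{supp}
q_X\le\bar q(z_3)\qquad\text{and}\qquad \bar q(z_7)\le q_Y .
\end{equation}
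On $z_3\le z\le z_7$ the function $f$ then lies below its chord from $q_X$ to $q_Y$. Integrating this bound over the terms of $Z$ gives
\[
\hat Z\le\bar Z\,[\theta f(q_X)+(1-\theta)f(q_Y)],\qquad \theta=\frac{q_Y-q_Z}{q_Y-q_X}\in[0,1].
\]
Eq.~(\ref{jensen}) bounds $f(q_X)$ and $f(q_Y)$, and we arrive at
\begin{equation}\label{main}
Z\le c_XX+c_YY,\qquad c_X=1.00032\,\theta\,\frac{\bar Z}{\bar X},\qquad c_Y=(1-\theta)\frac{\bar Z}{\bar Y}.
\end{equation}
The coefficients depend only on the reference solution and on the chosen combinations.

To evaluate them we need $\bar M$. Eq.~(\ref{ref}) gives $x=\mu^{-1/3}\bar h^{-2/3}(1-\bar\Omega)^{1/3}$. Integration by parts and the binomial series then give $\bar M(z)=P(0)-P(z)$, where
\begin{equation}\label{series}
P=\int_0^{\bar h}x\,d\bar h-x\bar h=3\Big(\frac{\bar h}{\mu}\Big)^{1/3}\sum_{n=0}^\infty\binom{1/3}{n}\frac{(-\bar\Omega)^n}{1+3n(2-\beta_0)}-x\bar h .
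\end{equation}
Successive terms shrink by a factor smaller than $\bar\Omega$, which is at most $0.7$ in our cases. Table 2 lists the two reference solutions that we use.

\begin{table}[ht]
\centering\small
\caption{Reference solutions from Eqs.~(\ref{ref}), (\ref{qbar}) and (\ref{series}). The last digit is subject to rounding.}
\begin{tabular}{|c|ccr|ccr|}
\hline
 & \multicolumn{3}{c|}{$\alpha_0=1,\ \mu=0.32$} & \multicolumn{3}{c|}{$\alpha_0=0.8,\ \mu=0.30$}\\
$z$ & $\bar h$ & $\bar M$ & $\bar q$ & $\bar h$ & $\bar M$ & $\bar q$\\
\hline
0.295 & 0.806249 & 0.265347 & $-0.066471$ & 0.840668 & 0.271290 & $-0.201642$\\
0.510 & 0.692841 & 0.426095 & 0.037765 & 0.735379 & 0.440483 & $-0.058216$\\
0.706 & 0.607699 & 0.553288 & 0.109361 & 0.651374 & 0.576193 & 0.044057\\
0.934 & 0.526597 & 0.682269 & 0.172864 & 0.568062 & 0.714926 & 0.135526\\
1.321 & 0.422127 & 0.864700 & 0.248639 & 0.457085 & 0.912184 & 0.242729\\
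1.484 & 0.387509 & 0.930621 & 0.272381 & 0.419640 & 0.983572 & 0.275232\\
2.330 & 0.263556 & 1.200642 & 0.352357 & 0.284082 & 1.275469 & 0.377516\\
778 & $0.063335/779$ & 2.964873 & -- & $0.065414/779$ & 3.125314 & --\\
\hline
\end{tabular}
\end{table}

\subsection{Integrated analysis of the BAO and CMB datasets}

\noindent\textbf{Theorem.} \emph{Consider any solution of Section 3 with an admissible coupling and $\epsilon_*\le0.4$, and any $r_d>0$. For the data of Table 1,}
\begin{equation}\label{thm}
\chi^2>58\quad\text{\emph{if}}\quad1\le\alpha\le2,\qquad\qquad \chi^2>15.8\quad\text{\emph{if}}\quad0.8\le\alpha\le2 .
\end{equation}

\noindent\emph{Proof.} Let $T$ be a linear combination of the 14 distances, with coefficient vector $w$. Suppose that the model has $T\le0$ and the data have $T_{\rm obs}>0$. Then $|w^T\Delta|\ge T_{\rm obs}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
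\chi^2\ge\frac{T_{\rm obs}^2}{w^TCw}.
\end{equation}

If $u\le0$, then $\hat h$ is non-decreasing in $z$, and Eq.~(\ref{sand}) gives $T=h_2-1.002\,h_7\le0$. The data have $T_{\rm obs}=13.21$ with variance $0.191$, so $\chi^2>900$.

If $u>0$, we apply Eq.~(\ref{main}). For $\alpha_0=1$ we choose
\begin{equation}\label{c1}
\begin{aligned}
X&=V_1,\qquad Y=10M_*-2M_5-3M_6-5M_7,\\
Z&=24h_4+18h_5+4h_6+32h_7+6(M_4-M_3)+4(M_5-M_3).
\end{aligned}
\end{equation}
For $\alpha_0=0.8$ we choose
\begin{equation}\label{c2}
\begin{aligned}
X&=9V_1+5(M_3-M_2)+h_2+4h_3,\qquad Y=2M_*-M_6-M_7,\\
Z&=12h_4+8h_5+2h_6+10h_7+(M_4-M_3)+2(M_5-M_3).
\end{aligned}
\end{equation}
The upper half of Table 3 follows from Table 2 and Eq.~(\ref{means}). It shows that Eq.~(\ref{supp}) holds in both cases. Since $X,Y>0$, we may round the coefficients upwards, and we do so by more than the rounding error of the tables:
\begin{align}
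T&=Z-44.94\,X-1.0852\,Y\le0 &&\text{for }\alpha\ge1,\label{T1}\\
T&=Z-1.0437\,X-2.0795\,Y\le0 &&\text{for }\alpha\ge0.8.\label{T2}
\end{align}
The contributions to $w^TCw$ from the bins $j=1,\dots,7,*$ are, respectively,
\begin{gather*}
11.360+0+3.133+18.772+12.899+5.275+10.720+5.545<67.71,\\
0.496+1.311+2.395+5.094+2.554+1.932+1.278+0.815<15.88 .
\end{gather*}
With $T_{\rm obs}$ from Table 3, Eq.~(\ref{cs}) gives $\chi^2>63.07^2/67.71>58$ in the first case and $\chi^2>15.89^2/15.88>15.8$ in the second. \hfill$\square$

\begin{table}[ht]
\centering\small
\caption{Evaluation of the two inequalities.}
\begin{tabular}{|l|c|c|}
\hline
 & $\alpha_0=1$, Eq.~(\ref{c1}) & $\alpha_0=0.8$, Eq.~(\ref{c2})\\
\hline
$\bar X,\ q_X$ & $0.255843,\ -0.13294$ & $6.38905,\ -0.09512$\\
$\bar Y,\ q_Y$ & $19.12426,\ 0.44980$ & $3.99159,\ 0.46537$\\
$\bar Z,\ q_Z$ & $32.23998,\ 0.24211$ & $14.96424,\ 0.21573$\\
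$\theta$ & 0.35641 & 0.44540\\
$c_X,\ c_Y$ & $44.927,\ 1.08498$ & $1.04354,\ 2.07916$\\
\hline
$X_{\rm obs}$ & 7.942 & 189.976\\
$Y_{\rm obs}$ & 601.182 & 119.072\\
$Z_{\rm obs}$ & 1072.394 & 461.779\\
$T_{\rm obs}$ & 63.078 & 15.891\\
\hline
\end{tabular}
\end{table}

If one of the models with $\alpha\ge1$ were true and the errors were Gaussian, its $\chi^2$ would follow the chi-square law with 14 degrees of freedom. The probability of exceeding 58 is
\[
e^{-29}\sum_{n=0}^{6}\frac{29^n}{n!}<3\times10^{-7},
\]
which corresponds to five standard deviations. The weights in Eq.~(\ref{c1}) were chosen with the data in view. This requires no correction, because they serve only to bound the full $\chi^2$ from below.

For comparison, take $\alpha=2/3$, $J=0$ and no shear, with
\begin{equation}\label{lcdm}
h=29.53\,\big[0.703+0.297\,x^3(1+0.32\,x/x_*)\big]^{-1/2}.
\end{equation}
This is a $\Lambda$CDM model, and its predictions in Table 1 give $\chi^2\simeq10.6$. Thus $\Delta\chi^2>47$ for all $\alpha\ge1$, and $\Delta\chi^2>5$ for all $\alpha\ge0.8$. The usual profile-likelihood criterion $\Delta\chi^2\le3.84$ gives
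\begin{equation}
\alpha<0.8\qquad(95\%\text{ confidence}).
\end{equation}

\subsection{Robustness and comparison with earlier constraints}

Little is lost in the first bound. The $\alpha_0=1$ distances of Table 2, multiplied by $31.9$ and with $z_e$ standing for $z_*$, give $\chi^2\simeq61$.

The exclusion also survives weaker assumptions. If we require only $\epsilon_*\le1$, the same proof applies with $z_e=544$, $\bar M(z_e)=2.94010$, $x_e\bar h(z_e)=0.07572$, and $1.00079$ in place of $1.00032$. The coefficients in Eq.~(\ref{T1}) become $44.87$ and $1.1007$, and $\chi^2>43$. Direction-dependent corrections to Eq.~(\ref{obs}) are expected at the level $10^{-4}$ from the shear limit above. The absolute values of the 14 terms of $T_{\rm obs}$ in Eq.~(\ref{T1}) sum to less than 3200. Even a relative change of $10^{-3}$ in every distance, each with the least favourable sign, therefore leaves $\chi^2>52$.

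The central values $\alpha=0.86$--$0.885$ of \cite{RMS} lie above our limit. For the uncoupled isotropic model, the value $\Delta\chi^2=200.2$ of \cite{HZXZ} is larger than our bound, and calibrated fits of the equivalent Dvali--Turner model have long preferred small $\beta$ \cite{DGP}. Those results use more data and a model for the sound horizon. Eq.~(\ref{thm}) needs no value of $r_d$, and it covers shear and every admissible coupling.

The disagreement with \cite{HCW} can be checked without the CMB and without Eq.~(\ref{hyp}). Their best fit for $J=\gamma_d\rho_d$ has $\alpha=1.735$, $\gamma_d=0.861$ and $\Omega_{d_0}=0.693$. Neglect radiation at these low redshifts. While $H\le2.5H_0$ we have $\Omega\ge0.60249$, so Eq.~(\ref{u}) gives $u<0.76$. Since $3.33^{0.76}<2.5$, this remains true up to $z=2.33$. Hence
\[
\frac{H(2.33)}{H(0.51)}<\Big(\frac{3.33}{1.51}\Big)^{0.76}<1.83,
\]
whereas Table 1 gives $h_2/h_7=2.53\pm0.06$. The likely cause is the expansion law printed as Eq.~(17) of \cite{HCW}. It uses the uncoupled scalings of the densities, including $\rho_m\propto(1+z)^3$, and these do not solve Eq.~(\ref{cont}) when $Q\ne0$.

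\section{Behaviour of the Physical Quantities}

This section interprets the result in terms of the usual diagnostics. Radiation and shear are neglected.

\subsection{Density parameter}

For any coupling, $\Omega_d=\Omega_{d_0}E^{\beta-2}$. When $\alpha\ge1$ this gives $\Omega_d\ge\Omega_{d_0}/E$ in the past, so dark energy fades slowly with redshift. At $z=2.33$ the two reference solutions have $\Omega_d=0.18$ and $0.11$, against $0.06$ for Eq.~(\ref{lcdm}).

\subsection{Deceleration parameter}

For $Q=0$ and $\alpha<2$, Eq.~(\ref{u}) shows that $q$ vanishes at $\Omega_d=\alpha/2$. Eq.~(\ref{exact}) then gives the transition redshift:
\begin{equation}
(1+z_t)^3=\frac{2-\alpha}{2\Omega_{m_0}}\Big(\frac{2\Omega_{d_0}}{\alpha}\Big)^{2\alpha/(2-\alpha)} .
\end{equation}
The three models just mentioned have $z_t=0.42$, $0.62$ and $0.68$. Eq.~(\ref{key}) limits how fast $q$ can fall from its matter-era value, and an admissible coupling cannot raise this limit. The data require a faster transition than $\alpha\ge1$ permits.

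\subsection{Equation of state parameter}

Eqs.~(\ref{rhod}) and (\ref{cont}) give
\begin{equation}
\omega_d=-1+\frac\beta3(1+q)-\frac{J}{3\rho_d}.
\end{equation}
For $J=0$ and the values $\alpha=0.87$, $\Omega_{d_0}=0.73$ of \cite{RMS}, $\omega_d$ runs from $-0.65$ in the matter era to $-0.87$ today. Holding it at its present value therefore underestimates the dark energy density at high redshift.

\subsection{State-finder parameter}

The statefinder pair \cite{Sahni} is $r=q+2q^2-q'$ and $s=(r-1)/[3(q-\tfrac12)]$. For $-1<q<1/2$, Eq.~(\ref{key}) is equivalent to
\begin{equation}
s\ge\frac29\Big(3-\frac2\alpha\Big)(1+q)^2 ,
\end{equation}
with equality for $Q=0$. The proof of Eq.~(\ref{T1}) uses only this inequality and Eq.~(\ref{sand}). The bound $\chi^2>58$ therefore extends to any spatially flat model whose radiation-free history has $-1<q<1/2$ and $s\ge\frac29(1+q)^2$ throughout, and whose radiation correction obeys Eqs.~(\ref{sand}) and (\ref{hyp}).

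\section{Conclusion}

We have analysed FHDE with the Hubble cutoff in the LRS Bianchi type-I model, without prescribing the scale factors or the equation of state. The field equations limit the rate at which the deceleration parameter can change. This limit implies a convexity property of the Hubble rate, and hence linear inequalities among measured distances. For every admissible coupling and every sound horizon, and with $\epsilon_*\le0.4$, DESI DR2 and the CMB acoustic angle give $\chi^2>58$ on the entire fractional range $1<\alpha\le2$. If $\alpha$ is treated as a free exponent, they give $\alpha<0.8$ at $95\%$ confidence.

The result does not cover spatial curvature, anisotropic stress, a large change in $r_d/r_*$, or couplings that violate Eq.~(\ref{adm}), such as a transfer of energy from matter to dark energy. It also leaves open other cutoffs, including the future event horizon favoured in \cite{HZXZ}.\\

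\noindent\textbf{Data Availability} All measurements used are published and appear in Table 1. The other numbers follow by direct arithmetic from the formulas given. No simulation or parameter sampling was performed.

\end{document}
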